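\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\epsilon}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[A variational proof for periodic twisting]{A Variational Proof of the Eigenvalue Asymptotics for Waveguides with Perturbed Periodic Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet Laplacian in a tube twisted at the rate $\beta-\eps$, with $\beta$ periodic and $\eps$ decaying. G.~Raikov found the asymptotic distribution of its eigenvalues near any regular edge of a gap in the essential spectrum. We give a short proof of his theorem. Passing to the resolvent at a point of the gap, we obtain a mini-max problem, which we compare directly with the one for finitely many one-dimensional Schr\"odinger operators. The argument needs one derivative of $\eps$ instead of four, and no smoothness of $\beta$ or of the cross section. In the case of vanishing effective coupling, it removes a loss in the exponent; here we also supply a sign condition missing from the original statement.
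\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A deformation of a quantum waveguide may create bound states. This is well known for bending \cite{DE}, and it also happens when a constant twist is locally slowed down \cite{EK}; see \cite{BMPP} for the interplay of the two effects. The present article deals with the number of bound states created by a decaying perturbation of a periodic twist.

Let $\omega\subset\R^2$ be a bounded domain and $\Omega:=\omega\times\R$. We write $\bx=(x_t,x_3)$ for the points of $\Omega$, and put $\nabla_t:=(\partial_1,\partial_2)$, $\partial_\varphi:=x_1\partial_2-x_2\partial_1$. Turn the section of $\Omega$ at height $x_3$ clockwise through the angle $\theta(x_3)$, where $\theta$ is a Lipschitz function. In the coordinates of $\Omega$, the Dirichlet Laplacian of the resulting tube becomes the operator $H_{\theta'}$ in $L^2(\Omega)$ with quadratic form
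$$
Q_{\theta'}[u]:=\|\nabla_tu\|^2+\|(\theta'\partial_\varphi+\partial_3)u\|^2,\qquad u\in{\rm H}^1_0(\Omega).
$$
Since $\omega$ and $\theta'$ are bounded, $Q_{\theta'}^{1/2}$ is an equivalent norm on ${\rm H}_0^1(\Omega)$. We take $\theta'=\beta-\eps$, with $\beta$ of period $2\pi$ and $\eps$ tending to zero at infinity.

For constant $\beta$, the eigenvalue asymptotics below the essential spectrum were obtained by Briet, Kova\v{r}\'{\i}k, Raikov and Soccorsi \cite{BKRS}. Raikov \cite[Theorem 2.3]{R} treated periodic $\beta$ and all regular gap edges. As for periodic Schr\"odinger operators perturbed by a potential \cite{Z,R92,Sch}, the answer is given by an effective mass Hamiltonian. The additional difficulty is that the perturbation is of second order, while the eigenvalues may have essential spectrum on both sides (cf.\ \cite{AADH,B}). The proof in \cite{R}, the only one known to us, first decouples the edge from the rest of the spectrum by expanding the perturbation into nineteen terms with the help of iterated commutators. It then applies the Birman--Schwinger principle, and simplifies the resulting integral operators in several stages, using singular value inequalities and the smoothness of the Fourier transform of $\eps$ away from the origin.

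Our proof uses none of these tools. It rests on three observations.
\begin{itemize}
\item If $z$ lies in the gap, then the edge corresponds to an extreme point of the essential spectrum of $(H_{\beta-\eps}-z)^{-1}$. So the mini-max principle applies, and the resolvent identity gives the quadratic form with an error quadratic in $\eps$.
\item A function in $\Dom H_\beta$ is a sum of modulated Bloch waves of the edge and a remainder controlled \emph{in the graph norm}. Hence the order of the perturbation plays no role.
\item On modulated Bloch waves, one integration by parts both averages the periodic coefficients and decouples the different waves.
\end{itemize}
From \cite{R} we keep the idea of freezing the Bloch eigenfunctions at the extremal quasimomenta, and the aim of a two-sided comparison with one-dimensional operators. The use of the resolvent to reach interior eigenvalues variationally is classical; it underlies Lehmann's method \cite{L}. So is integration by parts for oscillating potentials (see \cite{CG,Re}). The exponent $\nu$ in \eqref{rho} and the bounds \eqref{ii} below appear, for Schr\"odinger operators with such potentials, in \cite{R16}.

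Section \ref{s2} states the theorem and compares it with the formulation in \cite{R}. Section \ref{s3} contains the proof. For completeness, the classical one-dimensional asymptotics, which \cite{R} quotes from the literature, are proved in the Appendix.

\section{Main Results}
\label{s2}

\subsection{The unperturbed operator $H_\beta$}
Let $\T:=\R/2\pi\mathbb Z$, $\beta\in L^\infty(\T;\R)$, and $D:=\beta\partial_\varphi+\partial_3$. We recall the standard Floquet--Bloch decomposition (cf.\ \cite[Section XIII.16]{RS}). For $k\in\R$ let $h(k)$ be the operator in $L^2(\omega\times\T)$ with form $\|\nabla_t\psi\|^2+\|(D+ik)\psi\|^2$ on ${\rm H}_0^1(\omega\times\T)$. For any interval $I$ of length one, the representation
\begin{equation}\label{floquet}
u(\bx)=\int_Ie^{ikx_3}(\Phi u)(\bx,k)\,dk
\end{equation}
defines a unitary map $\Phi:L^2(\Omega)\to L^2(I;L^2(\omega\times\T))$, and $\Phi H_\beta\Phi^*=\int_I^\oplus h(k)\,dk$. The eigenvalues $E_1(k)\le E_2(k)\le\dots$ of $h(k)$ are continuous $1$-periodic functions which tend to infinity uniformly. The union of their ranges is $\sigma(H_\beta)$.

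Fix a gap, that is, a component of $\R\setminus\sigma(H_\beta)$, and a finite end $\E$ of it. \emph{Throughout, the upper sign in $\pm$ and $\mp$ applies if $\E$ is the upper end of the gap, and the lower sign if $\E$ is its lower end.}

\begin{defi}[\cite{R}]\label{d1}
The edge $\E$ is regular if exactly one band function $E_\ell$ takes the value $\E$, it does so at finitely many points $k_1,\dots,k_M$ modulo $1$, and
$$
\mu_m:=\pm\tfrac12E_\ell''(k_m)>0,\qquad m=1,\dots,M.
$$
\end{defi}

We choose $I$ with all $k_m$ in its interior. The operators $h(k)=h(0)-2ikD+k^2$ have a common domain, and $\E$ is a simple eigenvalue of $h(k_m)$. By analytic perturbation theory \cite[Chapter VII]{K}, the eigenvalue $E_\ell(k)$ and a suitable normalized eigenfunction $\psi(k)$ are real analytic near $k_m$. Since $\psi(k)=E_\ell(k)h(k)^{-1}\psi(k)$, this holds in the graph norm of $h(0)$. Introduce the Bloch waves and the coupling constants
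\begin{align}
\Psi_m(\bx)&:=\sqrt{2\pi}\,e^{ik_mx_3}\psi(\bx;k_m),\notag\\
\gamma_m&:=\pm2\,{\rm Re}\int_{\omega\times\T}\overline{\partial_\varphi\psi(\bx;k_m)}\,(D+ik_m)\psi(\bx;k_m)\,d\bx.\label{gamma}
\end{align}

\subsection{Statement of the theorem}
For $\alpha>0$ let $\mathcal S_\alpha$ be the class of functions $\eps\in C^1(\R;\R)$ with
$$
|\eps(x)|\le C(1+|x|)^{-\alpha},\qquad|\eps'(x)|\le C(1+|x|)^{-\alpha-1}.
$$
We write $\eps\in\mathcal S_\alpha^+$ if, in addition, $\eps(x)\ge c|x|^{-\alpha}$ for some $c>0$ and all large $|x|$.

If $\eps\in\mathcal S_\alpha$, the spectrum of $H_{\beta-\eps}$ in the gap is discrete (see Subsection \ref{ss32}). Fix a point $z$ of the gap. For $0<\lambda<|\E-z|$, let $\N(\lambda)$ be the number of eigenvalues of $H_{\beta-\eps}$ strictly between $z$ and $\E\mp\lambda$, counted with multiplicity. In the semi-bounded gap, the choice $z=0$ counts all eigenvalues below $\E-\lambda$. Put
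\begin{align*}
\N_{\rm cl}(\lambda)&:=\frac1{2\pi}\sum_{m=1}^M\big|\{(x,k)\in\R^2:\mu_mk^2-\gamma_m\eps(x)<-\lambda\}\big|\\
&\phantom{:}=\frac1\pi\sum_{m=1}^M\mu_m^{-1/2}\int_\R(\gamma_m\eps(x)-\lambda)_+^{1/2}\,dx.
\end{align*}

\begin{theorem}\label{th}
Let $\beta\in L^\infty(\T;\R)$, let $\E$ be a regular edge, and let $\eps\in\mathcal S_\alpha$. Then the following holds as $\lambda\downarrow0$.

{\rm (i)} If $\alpha\in(0,2)$, then
\begin{equation}\label{i}
\N(\lambda)=\N_{\rm cl}(\lambda)+o\big(\lambda^{\frac12-\frac1\alpha}\big).
\end{equation}
Suppose also that $\eps\in\mathcal S_\alpha^+$. If some $\gamma_m$ is positive, then
$$
\N(\lambda)=\N_{\rm cl}(\lambda)(1+o(1))\asymp\lambda^{\frac12-\frac1\alpha}.
$$
If all $\gamma_m$ are negative, then $\N(\lambda)=O(1)$.

{\rm (ii)} If $\alpha\in(0,2)$, and $\gamma_m\eps(x)\le0$ for all $m$ and all large $|x|$, then
\begin{equation}\label{ii}
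\N(\lambda)=\begin{cases}O\big(\lambda^{\frac12-\frac1{2\alpha}}\big),&\alpha<1,\\ O(|\ln\lambda|),&\alpha=1,\\ O(1),&\alpha>1.\end{cases}
\end{equation}

{\rm (iii)} If $\alpha=2$ and $x^2\eps(x)\to L\in\R$ as $|x|\to\infty$, then
$$
\frac{\N(\lambda)}{|\ln\lambda|}\to\frac1\pi\sum_{m=1}^M\Big(\frac{\gamma_mL}{\mu_m}-\frac14\Big)_+^{1/2}.
$$
If in addition $4\gamma_mL<\mu_m$ for all $m$, then $\N(\lambda)=O(1)$.

{\rm (iv)} If $\alpha>2$, then $\N(\lambda)=O(1)$.
\end{theorem}

\subsection{Comments on the theorem}
In the notation of \cite{R}, we have $\E=\E_j^\pm$, $\N=\N_j^\pm$, and $\gamma_m=\pm2\pi\langle\eta_{j,m}^\pm\rangle$. There it is assumed that $\beta\in C^4(\T)$ and that four derivatives of $\eps$ decay. For $\alpha\le1$, the bound obtained there in part (ii) is $O(\lambda^{\frac12-\frac1{2\alpha}-\kappa})$ for every $\kappa>0$, which follows from \eqref{ii}.

The hypothesis of part (ii) contains a correction. In the arXiv version of \cite{R}, this part assumes that all $\gamma_m\le0$ and some $\gamma_m=0$, and imposes no sign on $\eps$. If all $\gamma_m$ vanish, our part (ii) also allows every $\eps\in\mathcal S_\alpha$. If some $\gamma_m$ is negative, it requires $\eps\ge0$ near infinity. This requirement cannot simply be dropped: for $\eps(x)=-(1+x^2)^{-\alpha/2}$, formula \eqref{i} gives $\N(\lambda)\asymp\lambda^{\frac12-\frac1\alpha}$. Thus the statement without a sign condition fails at any edge where zero and negative constants $\gamma_m$ occur together. We do not address whether such edges exist.

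\section{Proof of the Main Result}
\label{s3}

Write $H:=H_\beta$ and $\tilde H:=H_{\beta-\eps}$. Functions of one variable act on $\Omega$ through $x_3$. The letter $C$ denotes constants independent of $\lambda$ and of the functions being estimated. We measure errors with the weight
\begin{equation}\label{rho}
\rho(x):=(1+x^2)^{-\nu/4},\qquad\nu:=\min\{2\alpha,\alpha+1\}>\alpha,
\end{equation}
which is chosen so that $\eps^2+|\eps'|\le C\rho^2$.

\subsection{Auxiliary results}
Let $T$ be a self-adjoint operator, bounded below, with form $t$. For $\lambda>0$, denote by $N(\lambda;T)$ the rank of its spectral projection for $(-\infty,-\lambda)$. By the mini-max principle, this is the supremum of the dimensions of the subspaces on which $t+\lambda\|\cdot\|^2$ is negative definite. Consequently, if $S:\Dom t_1\to\Dom t_2$ is linear, and $\|Sf\|\le\|f\|$ and $t_2[Sf]\le t_1[f]$ on a subspace of codimension $j$, then
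\begin{equation}\label{minmax}
N(\lambda;T_1)\le N(\lambda;T_2)+j,\qquad\lambda>0.
\end{equation}

For $\mu>0$ and $V\in L^\infty(\R;\R)$, put $n(\lambda;\mu,V):=N(\lambda;-\mu\frac{d^2}{dx^2}-V)$, the operator acting in $L^2(\R)$. The following facts are classical (cf.\ \cite[Theorem XIII.82]{RS} and \cite{KS}); see the Appendix for a proof.

\begin{lemma}\label{l1}
As $\lambda\downarrow0$, we have:

{\rm (a)} $n(\lambda;\mu,V)=\frac1{\pi\sqrt\mu}\int_\R(V-\lambda)_+^{1/2}dx+o(\lambda^{\frac12-\frac1\alpha})$ if $V\in\mathcal S_\alpha$, $\alpha\in(0,2)$;

{\rm (b)} $n(\lambda;\mu,V)/|\ln\lambda|\to\frac1\pi(\frac L\mu-\frac14)_+^{1/2}$ if $\lim_{|x|\to\infty}x^2V(x)=L\in\R$;

{\rm (c)} $n(\lambda;\mu,V)=O(1)$ if $\limsup_{|x|\to\infty}x^2V(x)<\mu/4$.
\end{lemma}

\begin{lemma}\label{l2}
The maps $w\mapsto\rho w$ and $w\mapsto\rho\nabla w$ are compact from $\Dom H$, normed by $\|Hw\|$, into $L^2$.
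\end{lemma}

\begin{proof}
The first map is compact even on ${\rm H}_0^1(\Omega)$, by Rellich's theorem and the decay of $\rho$. The identity
$$
(Hw,\rho^2w)=\|\rho\nabla_tw\|^2+\|\rho Dw\|^2+2(\rho'Dw,\rho w)
$$
gives $\|\rho\nabla w\|^2\le C\|Hw\|\,\|\rho w\|$, so the second map is compact too.
\end{proof}

\subsection{Passage to the resolvent}\label{ss32}
Regard $H$ and $\tilde H$ as bounded operators from ${\rm H}_0^1(\Omega)$ to its dual ${\rm H}^{-1}(\Omega)$. Their resolvents at points outside the spectrum are bounded in the opposite direction. The difference $W:=H-\tilde H$ is given by
$$
(Wu,v)=(\eps\partial_\varphi u,Dv)+(\eps Du,\partial_\varphi v)-(\eps\partial_\varphi u,\eps\partial_\varphi v).
$$
Let $B(\bx)$ be the real symmetric $3\times3$ matrix with $B\nabla u\cdot\overline{\nabla u}=2\,{\rm Re}\,(\overline{\partial_\varphi u}\,Du)$. It is bounded, and periodic in $x_3$. Then
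\begin{equation}\label{W}
(Wu,u)=(\eps B\nabla u,\nabla u)-\|\eps\partial_\varphi u\|^2,\qquad\|Wu\|_{{\rm H}^{-1}}\le C\|\eps\nabla u\|.
\end{equation}
By \eqref{W} and Lemma \ref{l2}, the operator $\tilde H^{-1}-H^{-1}=\tilde H^{-1}WH^{-1}$ is compact in $L^2(\Omega)$. Hence the spectrum of $\tilde H$ in the gap is discrete, and moving $z$ changes $\N(\lambda)$, for small $\lambda$, only by a constant. We may therefore assume that $z\notin\sigma(\tilde H)$.

Put $d:=\E-z$, so that $\pm d>0$, and
$$
F(E):=|d|\,\frac{E-\E}{E-z}=\pm\Big(d-\frac{d^2}{E-z}\Big).
$$
The function $F$ is negative exactly between $z$ and $\E$, where it runs monotonically from $-\infty$ at $z$ to $0$ at $\E$. Thus $F(H)$ and $F(\tilde H)$ are bounded, $F(H)\ge0$, and
\begin{equation}\label{count}
\N(\lambda)=N(\lambda_*;F(\tilde H)),\qquad\lambda_*:=-F(\E\mp\lambda)=\frac{|d|\lambda}{|d|-\lambda}=\lambda+O(\lambda^2).
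\end{equation}
Let $a$ and $\tilde a$ be the quadratic forms of $F(H)$ and $F(\tilde H)$. With $R:=(H-z)^{-1}$ and $\tilde R:=(\tilde H-z)^{-1}$, we have
$$
F(\tilde H)-F(H)=\mp d^2(\tilde R-R)=\mp d^2(RWR+RW\tilde RWR).
$$
Since $\tilde R:{\rm H}^{-1}\to{\rm H}_0^1$ is bounded, \eqref{W} yields, for every $f\in L^2(\Omega)$,
\begin{equation}\label{first}
\big|\tilde a[f]-a[f]\pm(\eps B\nabla u,\nabla u)\big|\le C\|\eps\nabla u\|^2,\qquad u:=dRf.
\end{equation}

\subsection{Approximation by Bloch waves at the spectral edge}
Fix $s\in(0,1)$; from now on the constants may depend on $s$. Since $F(\E)=0$ and $F'(\E)=\pm1$, we have $F(E_\ell(k_m+p))=\mu_mp^2+O(p^3)$. Choose $\delta>0$ so small that the intervals $[k_m-\delta,k_m+\delta]$ are disjoint subsets of $I$ on which $E_\ell$ is simple and $\psi$ is analytic, and that
\begin{equation}\label{mass}
(1-s)\mu_mp^2\le F(E_\ell(k_m+p))\le(1+s)\mu_mp^2,\qquad|p|\le\delta.
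\end{equation}
Let $\mathcal B$ be the space of $g\in L^2(\R;\C^M)$ whose unitary Fourier transform $\hat g$ is supported in $[-\delta,\delta]$. For $g\in\mathcal B$ set
\begin{align*}
Ug&:=\sum_m\int_{-\delta}^\delta e^{i(k_m+p)x_3}\,\psi(k_m+p)\,\hat g_m(p)\,dp,\\
Jg&:=\sum_m\int_{-\delta}^\delta e^{i(k_m+p)x_3}\,\psi(k_m)\,\hat g_m(p)\,dp=\sum_mg_m\Psi_m.
\end{align*}
By \eqref{floquet}, $U:\mathcal B\to L^2(\Omega)$ is an isometry whose range reduces $H$. Given $f\in L^2(\Omega)$, we write in this subsection
$$
g:=U^*f,\qquad f_\perp:=f-Ug,\qquad u:=dRf,\qquad G:=\sum_mg_m\nabla\Psi_m.
$$
Then
$$
a[f]=\sum_m\int_{-\delta}^\delta F(E_\ell(k_m+p))\,|\hat g_m(p)|^2\,dp+a[f_\perp].
$$
The expansion of $\Phi f_\perp$ involves only eigenvalues $E_n(k)$ with $n\ne\ell$, or with $|k-k_m|\ge\delta$ for all $m$. By Definition \ref{d1}, these stay at a positive distance from $\E$, so $F\ge c>0$ on them. Together with \eqref{mass}, this gives
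\begin{equation}\label{energy}
\begin{split}
a[f]&\ge(1-s)\sum_m\mu_m\|g_m'\|^2+c\|f_\perp\|^2,\\
a[Ug]&\le(1+s)\sum_m\mu_m\|g_m'\|^2.
\end{split}
\end{equation}
The next lemma allows us to replace $\nabla u$ by $G$ in \eqref{first}, and the one after it evaluates the result.

\begin{lemma}\label{l3}
The remainder $r:=\nabla u-G$ satisfies $\|r\|\le Ca[f]^{1/2}$. For each $\tau>0$ we have $\|\eps r\|\le\tau a[f]^{1/2}$ for all $f$ in a subspace of finite codimension.
\end{lemma}

\begin{proof}
Put $w:=u-Jg=dRf_\perp+(dRUg-Jg)$, so that $r=\nabla w+(0,0,Jg')$. At $k=k_m+p$, $|p|\le\delta$, the Floquet--Bloch transforms of $dRUg-Jg$ and of $Jg'$ are
$$
\Big(\frac{\E-z}{E_\ell(k)-z}\,\psi(k)-\psi(k_m)\Big)\hat g_m(p)\qquad\text{and}\qquad ip\,\psi(k_m)\,\hat g_m(p),
$$
and for other $k$ they vanish. Both coefficients of $\hat g_m(p)$ are $O(|p|)$ in the graph norm of $h(0)$, being analytic and zero at $p=0$. Since $HR$ is bounded, \eqref{energy} gives
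$$
\|Hw\|+\|HJg'\|\le C(\|f_\perp\|+\|g'\|)\le Ca[f]^{1/2}.
$$
This proves the first claim. The second follows from Lemma \ref{l2}: indeed, $|\eps|\le C\rho$, the functions $w$ and $Jg'$ depend linearly on $f$, and a compact operator has arbitrarily small norm on a suitable subspace of finite codimension.
\end{proof}

\begin{lemma}\label{l4}
We have
$$
\Big|(\eps BG,G)\mp\sum_m\gamma_m\int_\R\eps|g_m|^2dx\Big|+\|\eps G\|^2\le C\big(\|\rho g\|^2+\|\rho g\|\,\|g'\|\big).
$$
\end{lemma}

\begin{proof}
Write
$$
(\eps BG,G)=\sum_{m,n}\int_\R b_{mn}\,\eps g_m\overline{g_n}\,dx,\qquad b_{mn}(x_3):=\int_\omega B\nabla\Psi_m\cdot\overline{\nabla\Psi_n}\,dx_t.
$$
The functions $b_{mn}$ are locally integrable, and $b_{mn}(x+2\pi)=e^{2\pi i(k_m-k_n)}b_{mn}(x)$. By \eqref{gamma}, the periodic function $b_{mm}$ has mean value $\pm\gamma_m$. For $m\ne n$, the integrals of $b_{mn}$ over consecutive periods form a geometric progression whose ratio is unimodular and different from $1$. In both cases $b_{mn}\mp\gamma_m\delta_{mn}$ has a bounded primitive. Integrating by parts, we bound the first term in the lemma by
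$$
C\sum_{m,n}\int_\R|(\eps g_m\overline{g_n})'|\,dx\le C\big(\|\rho g\|^2+\|\rho g\|\,\|g'\|\big).
$$
The same argument, with $\eps^2$ in place of $\eps$ and the unit matrix in place of $B$, applies to $\|\eps G\|^2$. There the mean values contribute at most $C\|\eps g\|^2\le C\|\rho g\|^2$.
\end{proof}

\begin{pr}\label{p1}
For all $f$ in a subspace $\mathcal L\subset L^2(\Omega)$ of finite codimension,
\begin{equation}\label{key}
\Big|\tilde a[f]-a[f]+\sum_m\gamma_m\int_\R\eps|g_m|^2dx\Big|\le s\,a[f]+C\|\rho g\|^2.
\end{equation}
\end{pr}

\begin{proof}
Put $X:=\|\rho g\|$, $Y:=a[f]^{1/2}$, and $Z:=\|\eps G\|+\|\eps r\|$. Then $\|g'\|+\|r\|\le CY$, $\|\eps\nabla u\|\le Z$, and
$$
|(\eps B\nabla u,\nabla u)-(\eps BG,G)|\le CZ\|r\|\le CZY.
$$
By \eqref{first} and Lemma \ref{l4}, the left side of \eqref{key} is at most $C(Z^2+ZY+X^2+XY)$.

Let $\tau\in(0,1)$, and let $\mathcal L$ be the subspace from Lemma \ref{l3}. Lemma \ref{l4} implies $\|\eps G\|\le\tau Y+C_\tau X$, so $Z\le2\tau Y+C_\tau X$ on $\mathcal L$. The bound becomes $C'\tau Y^2+C_\tau'(X^2+XY)$, with $C'$ independent of $\tau$. Fix $\tau$ with $C'\tau\le s/2$, and use $C'_\tau XY\le\frac s2Y^2+CX^2$.
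\end{proof}

\subsection{Reduction to Schr\"odinger operators}

\begin{pr}\label{p2}
For each $s\in(0,1)$ there is a constant $C$ such that, for all $\lambda\in(0,|d|)$,
\begin{align}
\N(\lambda)&\le\sum_mn\big(\lambda_*;(1-s)^2\mu_m,\gamma_m\eps+C\rho^2\big)+C,\label{up}\\
\N(\lambda)&\ge\sum_mn\big(\lambda_*;(1+s)^3\mu_m,\gamma_m\eps-C\rho^2\big)-C.\label{low}
\end{align}
\end{pr}

\begin{proof}
For $f\in\mathcal L$ and $g=U^*f$, estimates \eqref{key} and \eqref{energy} give
$$
\tilde a[f]\ge\sum_m\int_\R\big((1-s)^2\mu_m|g_m'|^2-(\gamma_m\eps+C\rho^2)|g_m|^2\big)\,dx.
$$
So \eqref{up} follows from \eqref{count} and \eqref{minmax} with $S=U^*$.

For the lower bound, fix $\chi\in C_0^\infty(-\delta,\delta)$ with $0\le\chi\le1$ and $\chi(0)=1$. Given $y\in{\rm H}^1(\R;\C^M)$, define $g\in\mathcal B$ by $\hat g=\chi\hat y$, and put $Sy:=Ug$. Then
$$
\|Sy\|\le\|y\|,\quad\|g_m'\|\le\|y_m'\|,\quad\|g-y\|\le C\|y'\|,\quad\|\rho g\|\le C\|\rho y\|.
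$$
The first three bounds follow from Plancherel's theorem. The last is Young's inequality, because $g$ is the convolution of $y$ with a Schwartz function and $\rho(x)\le C(1+|x-x'|)^{\nu/2}\rho(x')$. Hence
$$
\Big|\sum_m\gamma_m\int_\R\eps\,(|g_m|^2-|y_m|^2)\,dx\Big|\le C\|\rho y\|\,\|y'\|\le s\sum_m\mu_m\|y_m'\|^2+C\|\rho y\|^2.
$$
The condition $Sy\in\mathcal L$ defines a subspace of finite codimension. On it, \eqref{key} and \eqref{energy} now give
$$
\tilde a[Sy]\le\sum_m\int_\R\big((1+s)^3\mu_m|y_m'|^2-(\gamma_m\eps-C\rho^2)|y_m|^2\big)\,dx.
$$
So \eqref{low} follows from \eqref{count} and \eqref{minmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
We apply Lemma \ref{l1} to the potentials $V$ in \eqref{up} and \eqref{low}. They belong to $\mathcal S_\alpha$, and $V-\gamma_m\eps=O(\rho^2)=o(|x|^{-\alpha})$.

(i) For small $\lambda$, the functions $(V-\lambda_*)_+^{1/2}$ and $(\gamma_m\eps-\lambda)_+^{1/2}$ vanish for $|x|>C\lambda^{-1/\alpha}$ and differ by at most $C(\rho+\lambda)$. Since $\rho=o(|x|^{-\alpha/2})$, their integrals differ by $o(\lambda^{\frac12-\frac1\alpha})$. By Lemma \ref{l1}\,(a),
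$$
(1+s)^{-3/2}\N_{\rm cl}(\lambda)+o(\lambda^{\frac12-\frac1\alpha})\le\N(\lambda)\le(1-s)^{-1}\N_{\rm cl}(\lambda)+o(\lambda^{\frac12-\frac1\alpha}).
$$
As $\N_{\rm cl}(\lambda)=O(\lambda^{\frac12-\frac1\alpha})$ and $s$ is arbitrary, we obtain \eqref{i}. Now let $\eps\in\mathcal S_\alpha^+$. If $\gamma_m>0$, then $\gamma_m\eps\ge2\lambda$ on a set of measure $\asymp\lambda^{-1/\alpha}$, whence $\N_{\rm cl}(\lambda)\asymp\lambda^{\frac12-\frac1\alpha}$. If all $\gamma_m<0$, the potentials in \eqref{up} are negative near infinity, and Lemma \ref{l1}\,(c) applies.

(ii) The potentials in \eqref{up} are bounded above by a multiple of $\rho^2\in\mathcal S_\nu$. Here $\nu=2\alpha$ if $\alpha\le1$, and $\nu>2$ if $\alpha>1$. Parts (a), (b), (c) of Lemma \ref{l1} give the three lines of \eqref{ii}.

(iii) We have $x^2V(x)\to\gamma_mL$. Apply Lemma \ref{l1}\,(b) and let $s\downarrow0$. If $4\gamma_mL<\mu_m$ for all $m$, choose $s$ with $4\gamma_mL<(1-s)^2\mu_m$ for all $m$, and apply Lemma \ref{l1}\,(c) to \eqref{up}.

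(iv) We have $x^2V(x)\to0$, so Lemma \ref{l1}\,(c) applies to \eqref{up}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l1}}

Dividing $V$ and $\lambda$ by $\mu$, we may take $\mu=1$. We cut the line by imposing Dirichlet conditions at finitely many points. Each cut changes the count by at most one. A piece on which $V\le\lambda$ contributes nothing. For a bounded piece $\Delta$, comparison with constant potentials shows that its contribution $n_\Delta$ satisfies
\begin{equation}\label{box}
\frac{|\Delta|}\pi\big(\inf_\Delta V-\lambda\big)_+^{1/2}-1\le n_\Delta\le\frac{|\Delta|}\pi\big(\sup_\Delta V-\lambda\big)_+^{1/2}.
\end{equation}

(a) Let $q:=3/(2-\alpha)$. Choose an integer $K=O(\lambda^{-1/(q\alpha)})$ with $V\le\lambda$ for $|x|\ge K^q$, and cut at $|x|=j^q$, $j=0,\dots,K$. For a piece $\Delta$ between $|x|=(j-1)^q$ and $|x|=j^q$, we have $|\Delta|^3\sup_\Delta|V'|\le Cj^{3(q-1)-q(\alpha+1)}=C$. Hence \eqref{box} gives
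$$
\Big|n_\Delta-\frac1\pi\int_\Delta(V-\lambda)_+^{1/2}dx\Big|\le1+\big(|\Delta|^3\sup_\Delta|V'|\big)^{1/2}\le C.
$$
The total error is $O(K)=O\big(\lambda^{\frac23(\frac12-\frac1\alpha)}\big)$.

(b) Given $s\in(0,1)$, choose $r_0>0$ with $|x^2V(x)-L|\le s$ for $|x|\ge r_0$. For small $\lambda$, cut at $|x|=r_0,r_1,r_2$, where $r_1^2=s/\lambda$ and $r_2^2=(|L|+1)/\lambda$. The pieces $|x|>r_2$ contribute nothing. By \eqref{box}, the pieces $|x|<r_0$ and $r_1<|x|<r_2$ contribute $O(1)$. On the two remaining pieces,
$$
(L-2s)x^{-2}\le V(x)-\lambda\le(L+s)x^{-2}.
$$
The substitution $y(x)=x^{1/2}v(\ln x)$ turns the Dirichlet form $\int_{r_0}^{r_1}(|y'|^2-Ax^{-2}|y|^2)\,dx$ into $\int(|v'|^2-(A-\frac14)|v|^2)\,dt$, taken over an interval of length $\frac12|\ln\lambda|+O(1)$. The latter has $\frac1{2\pi}(A-\frac14)_+^{1/2}|\ln\lambda|+O(1)$ negative eigenvalues. Take $A=L-2s$ and $A=L+s$, and let $s\downarrow0$.

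(c) Choose $r_0>0$ with $V(x)\le1/(4x^2)$ for $|x|\ge r_0$, and cut at $|x|=r_0$. The half-lines contribute nothing by Hardy's inequality, and the middle piece contributes $O(1)$ by \eqref{box}. \qed

\end{document}
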